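\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[text={6.5in,9in},centering]{geometry}

\newtheorem{mthm}{Theorem}
\newtheorem{mcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}

\title{Skeleta and Centres of Convex Subsets of Spherical Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To a closed convex subset $\Sigma$ of a spherical building we attach a canonical polyhedral complex inside $\Sigma$, its skeleton, whose cells are linear sections of simplices of the building. Under a stability hypothesis the skeleton is homotopy equivalent to $\Sigma$. We deduce the strong form of Tits' Centre Conjecture, in every type and rank, for compact convex sets containing no four-dimensional section of a simplex. The conjecture in full is not proved.
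\end{abstract}

\section{Introduction}

Let $G$ be a semisimple algebraic group over an algebraically closed field. Following Serre \cite{ser}, a subgroup is \emph{$G$-irreducible} if no proper parabolic subgroup contains it. Equivalently, it fixes no point of the spherical building $\Delta(G)$. Such subgroups can be small: Thomas \cite{tho} lists the irreducible $A_1$ subgroups of the exceptional groups, and there are many finite examples. One of the main open problems on the geometric side of Serre's theory asks which convex subsets of the building they can preserve.

A convex subset $\Sigma$ of a spherical building $\Delta$ is \emph{completely reducible} (or \emph{cr}) if each of its points has an opposite in $\Sigma$. A \emph{centre} of $\Sigma$ is a point of $\Sigma$ fixed by every automorphism of $\Delta$ stabilising $\Sigma$. The \emph{strong Centre Conjecture} (see \cite{bmr}) says that a closed convex subset is cr or has a centre. For subcomplexes of thick buildings this is Tits' Centre Conjecture, proved in \cite{mt,lrc,rc}. For general convex sets, Balser and Lytchak \cite{bl} settled dimension at most $2$, and further cases come from invariant theory \cite{kem,bmr}.

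The proofs for subcomplexes rely on the simplicial structure, which a general convex set lacks. In this paper we show that a convex set without a centre is forced to acquire such a structure. By a \emph{section} we mean a non-empty intersection of a closed simplex of $\Delta$ with a great subsphere of an apartment containing that simplex.

\begin{mthm}\label{main}
Let $\Sigma$ be a compact convex subset of a spherical building $\Delta$ which is not cr, and let $\Gamma$ be a group of automorphisms of $\Delta$ stabilising $\Sigma$. Then either:
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $\Gamma$ fixes a point of $\Sigma$, or
\item $\Sigma$ contains a finite union of sections which is contractible, $\Gamma$-invariant and of dimension at least $4$.
\end{enumerate}
In particular, $\Sigma$ has a centre if it contains no $4$-dimensional section.
\end{mthm}

There is no restriction on the type or rank of $\Delta$, or on the dimension of $\Sigma$. Compactness is automatic for closed subsets of the building of a finite group of Lie type. Theorem \ref{main} is deduced from Theorems \ref{skel} and \ref{free} below, neither of which needs compactness. The first identifies the homotopy type of a convex set with that of its \emph{skeleton}, and the second shows that the skeleton has free faces.

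Theorem \ref{main} falls short of the strong Centre Conjecture, because we do not show that a fixed point exists in case (2). The last step of the proof uses the fixed point theorem for finite contractible $2$-complexes, and this fails for contractible complexes of large dimension \cite{fr}.

The first consequence concerns irreducible subgroups.

\begin{mcor}\label{irr}
Let $H$ be a $G$-irreducible subgroup of $G$. Every compact convex $H$-invariant subset of $\Delta(G)$ is cr or contains a $4$-dimensional section.
\end{mcor}

When $\Sigma$ has interior points, the cells of its skeleton are whole simplices of $\Delta$. This gives a much weaker hypothesis for the existence of a centre.

\begin{mcor}\label{solid}
Let $\Sigma$ be a compact convex subset of $\Delta$ with non-empty interior and no pair of opposite points. If $\Sigma$ contains no $4$-simplex of $\Delta$, then $\Sigma$ has a centre.
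\end{mcor}

For the same class of sets, what remains of the conjecture is a question about finite sets of maximal parabolic subgroups.

\begin{mcor}\label{vert}
Suppose the strong Centre Conjecture fails for a compact convex subset of $\Delta$ with non-empty interior and no pair of opposite points. Then it fails for the closed convex hull of a finite set of vertices of $\Delta$.
\end{mcor}

We use the stability theory of weighted configurations in buildings, due to Kapovich, Leeb and Millson \cite{klm}. The barycentre of a configuration plays the part of the optimal cocharacter of Kempf \cite{kem}, or of a Harder--Narasimhan filtration as in Cornut \cite{cor}. The extremal argument proving Theorem \ref{free} adapts the sweeping arguments used to collapse nerves of convex sets, as in Jeffs and Novik \cite{jn}.

\section{Notation}\label{nota}

Let $\Delta$ be a spherical building of finite rank, with its standard $\mathrm{CAT}(1)$ metric; see \cite{bh} and \cite[Section 3]{kl}. Simplices are closed, and have diameter at most $\pi/2$. An automorphism is a simplicial isometry. The \emph{type} of a point is its image in the model chamber. Only finitely many distances occur between points of two given types.

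Let $V$ be the Euclidean cone over $\Delta$. It is a complete $\mathrm{CAT}(0)$ space with origin $0$ and unit sphere $\Delta$. For $X\subseteq\Delta$ we write $\wh X\subseteq V$ for the cone over $X$, including $0$. The cone over an apartment is a Euclidean space, and any two points $x,y\in V$ lie in such a space. Their sum $x+y$ and inner product $\ip xy$ do not depend on its choice. Addition is not associative in general. Points $x,y\in V$ are \emph{opposite} if $x+y=0$, and $X\subseteq\Delta$ is \emph{convex} if $\wh X$ is closed under addition. For fixed $x$, the function $\ip x\cdot$ is linear on the cone over each simplex.

Given a chamber $c$ in an apartment $A$, let $\rho\colon V\to\wh A$ be the retraction centred at $c$. It preserves types and is a linear isometry on the cone over each apartment containing $c$. In particular
\[
|\rho y|=|y|\quad\text{and}\quad \ip xy=\ip x{\rho y}\qquad(x\in\wh c,\ y\in V).
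\]

Throughout, $\Sigma$ is a non-empty closed convex subset of $\Delta$. Let $d=d(\Sigma)$ be the largest number of linearly independent points of $\Sigma$ lying in one chamber. A set $e=\{e_1,\dots,e_d\}$ of such points is a \emph{frame}. Given a frame, we choose a chamber $c$ containing it and a retraction $\rho$ centred at $c$, and let $F\subseteq\wh A$ be the linear span of $e$. Put
\[
\Lambda_e=\{y\in\Delta:\rho y\in F\}.
\]
The non-empty intersections of $\Lambda_e$ with simplices of $\Delta$ are sections. They make $\Lambda_e$ a polyhedral complex, and we call them its \emph{cells}. We triangulate $\Lambda_e$ barycentrically, taking the barycentre of a cell to be the normalised sum of its extreme points. The vertices of this triangulation are the \emph{nodes}. They have finitely many images under $\rho$, and hence finitely many types. Thus \emph{for each $x\in V$ the function $\ip x\cdot$ takes finitely many values on the nodes}.

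A \emph{configuration} is a finite formal sum $\mu=\sum a_i[x_i]$ with $a_i>0$ and $x_i\in\Sigma$. Its support $\supp\mu$ is the set of the $x_i$, and we define
\[
f_\mu(y)=\sum a_i\ip{x_i}y\qquad(y\in V).
\]
We call $\mu$ \emph{semistable} if $f_\mu\le0$ on $\Sigma$, and \emph{unstable} otherwise. It is \emph{stable} if $f_\mu<0$ on $\Sigma$, and \emph{framed} if its support contains a frame. For semistable $\nu$ put $Z(\nu)=\{y\in\Sigma:f_\nu(y)=0\}$. The \emph{skeleton} of $\Sigma$ is
\[
Y(\Sigma)=\bigcup\{Z(\nu):\nu\text{ framed and semistable}\}.
\]
It is invariant under every automorphism stabilising $\Sigma$.

\section{Preliminaries}\label{prelims}

We begin with the topological results we need. A convex set containing a point with no opposite in that set is contractible, by contraction along geodesics. We also use the following standard facts.

\begin{thm}[{\cite[Section 10]{bjo}, \cite[Section 4.G]{hat}}]\label{top}\leavevmode
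\begin{enumerate}[label=\normalfont(\roman*)]
\item Assign to each simplex of a simplicial complex a contractible subcomplex of a second complex, preserving inclusions. There is a map sending each simplex into its assigned subcomplex, and any two such maps are homotopic.
\item Suppose a finite complex is covered by subcomplexes, or a metric space by open sets, and that all non-empty finite intersections are contractible. Then the space is homotopy equivalent to the nerve of the cover. In the second case a subordinate partition of unity defines an equivalence.
\item Given a relation between two finite sets, form on each set the complex of subsets whose elements are all related to a common element of the other set. These two complexes are homotopy equivalent.
\end{enumerate}
\end{thm}

The next result was conjectured by Casacuberta and Dicks.

\begin{thm}[{\cite{sc,psc}}]\label{cd}
A finite group acting simplicially on a finite contractible complex of dimension at most $2$ has a fixed point.
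\end{thm}

The following lemma is well known (compare \cite{cor,klm}).

\begin{lem}\label{bar}\leavevmode
\begin{enumerate}[label=\normalfont(\roman*)]
\item For $x,y,z\in V$ we have $\ip x{y+z}\ge\ip xy+\ip xz$.
\item For a configuration $\mu$, the function $\phi_\mu(y)=\frac12|y|^2-f_\mu(y)$ has a unique minimum point $b=b(\mu)$ on $V$. It lies in $\wh\Sigma$, and satisfies $f_\mu(b)=|b|^2$ and $f_\mu\le\ip b\cdot$ on $V$.
\item A configuration $\mu$ is semistable if and only if $b(\mu)=0$, and then $f_\mu\le0$ on all of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
For the midpoint $w$ of $y$ and $z$, the $\mathrm{CAT}(0)$ inequality gives
\[
\mathrm{dist}(x,w)^2\le\tfrac12\mathrm{dist}(x,y)^2+\tfrac12\mathrm{dist}(x,z)^2-\tfrac14\mathrm{dist}(y,z)^2,
\]
with equality when $x=0$. Subtracting that equality gives (i).

In (ii) we may scale so that $\sum a_i=1$. Then $2\phi_\mu(y)=\sum a_i\,\mathrm{dist}(x_i,y)^2-1$ is uniformly convex, so it has a unique minimum point $b$. Nearest point projection to $\wh\Sigma$ does not increase $\phi_\mu$, so $b\in\wh\Sigma$. Differentiating along the ray through $b$ gives $f_\mu(b)=|b|^2$. By (i), for $t>0$,
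\[
0\le\phi_\mu(b+ty)-\phi_\mu(b)\le t\bigl(\ip by-f_\mu(y)\bigr)+\tfrac12t^2|y|^2.
\]
Letting $t\to0$ completes (ii), and (iii) follows.
\end{proof}

By (i), no function $f_\mu$ is positive at two opposite points.

\begin{lem}\label{frame}
Let $e$ be a frame. Then $\Sigma\subseteq\Lambda_e$. If $\Sigma$ is not cr, then no point $x\in\Delta$ of the form $\sum t_ie_i$ with all $t_i>0$ has an opposite in $\Sigma$.
\end{lem}

\begin{proof}
Let $y\in\Sigma$ and take an apartment containing $c$ and $y$. If $\rho y\notin F$, then $e$ and $y$ generate a cone of dimension $d+1$ inside $\wh\Sigma$. It is covered by the cones over finitely many chambers. One of these chambers then contains $d+1$ independent points of $\Sigma$, a contradiction.

Now suppose $x$ has an opposite $x'\in\Sigma$, and let $y\in\Sigma$ be neither equal nor opposite to $x$. As $\rho y\in F$, the geodesic from $y$ to $x$ extends a little beyond $x$, to a point $x''$ of the simplex spanned by $e$. Working in an apartment containing $c$ and $x'$, we see that $x''$ lies on a geodesic from $x$ to $x'$. The path through $y,x,x'',x'$ is therefore a local geodesic in $\Sigma$ of length greater than $\pi$. Its initial segment of length $\pi$ is a geodesic, so $y$ has an opposite in $\Sigma$. Hence $\Sigma$ is cr.
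\end{proof}

The next lemma is the source of the polyhedral structure. Part (i) says that $Z(\nu)$ cannot be cut short by the boundary of $\Sigma$.

\begin{lem}\label{zero}
Let $\nu$ be a semistable configuration whose support contains the frame $e$, and put $Z=Z(\nu)$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item We have $Z=\{y\in\Lambda_e:f_\nu(y)=0\}$, and this is a union of cells of $\Lambda_e$.
\item The set $Z$ is convex and has finitely many cells. The retraction $\rho$ maps $\wh Z$ additively and isometrically onto a convex polyhedral cone in $F$.
\item Identify $\wh Z$ with this cone. For each $x\in\supp\nu$ the function $\ip x\cdot$ is linear on $\wh Z$. Every linear function on $\wh Z$ has the form $\sum t_i\ip{e_i}\cdot$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y\in\Lambda_e$ with $f_\nu(y)=0$, and write $\rho y=\sum t_ie_i$. For small $\varepsilon>0$ the sum $\nu'=\nu+\varepsilon\sum t_i[e_i]$ has positive weights, so it is a configuration. For all $z\in V$,
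\[
f_{\nu'}(z)=f_\nu(z)+\varepsilon\ip{\rho y}{\rho z}\le\varepsilon|z|,
\]
with equality at $z=y$. Hence $\phi_{\nu'}(z)\ge\frac12|z|^2-\varepsilon|z|\ge-\frac12\varepsilon^2$, with equality at $z=\varepsilon y$. Thus $b(\nu')=\varepsilon y$, and $y\in\Sigma$ by Lemma \ref{bar}. Since $f_\nu$ is linear and non-positive on each cell, its zeros there form a face, possibly empty. This proves (i).

For $y,z\in\wh Z$ we have $0\ge f_\nu(y+z)\ge f_\nu(y)+f_\nu(z)=0$. So $y+z\in\wh Z$, and equality holds in Lemma \ref{bar}(i) for every $x\in\supp\nu$. In particular the vector $\rho(y+z)-\rho y-\rho z$ of $F$ is orthogonal to each $e_i$, and so is zero. As $\rho$ preserves norms, it follows that $\ip{\rho y}{\rho z}=\ip yz$. Thus $\rho$ is isometric on $\wh Z$. It therefore sends distinct cells of $Z$ to distinct cells in the apartment $A$, so there are finitely many. This gives (ii). An additive, positively homogeneous function on a convex cone is linear, and $e$ is a basis of $F$, so (iii) follows.
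\end{proof}

\begin{lem}\label{pert}
Let $\nu$ be framed and semistable.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Let $h=\sum t_j\ip{x_j}\cdot$, where $x_j\in\Sigma$, and $t_j\ge0$ whenever $x_j\notin\supp\nu$. Suppose $h\le0$ on $Z(\nu)$. Then for small $\varepsilon>0$ the configuration $\nu+\varepsilon\sum t_j[x_j]$ is semistable, with zero set $\{y\in Z(\nu):h(y)=0\}$.
\item Let $y\in Z(\nu)$, and let $E\subseteq\Sigma$ be a finite set containing $\supp\nu$. There is a semistable $\nu'$ with support $E$ and $y\in Z(\nu')$.
\item Let $\eta$ be unstable. There is a largest $s\ge0$ for which $\nu+s\eta$ is semistable, and for this $s$ the function $f_\eta$ is positive somewhere on $Z(\nu+s\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a frame $e$ in $\supp\nu$. On the nodes outside $Z(\nu)$ the function $f_\nu$ is negative, by Lemma \ref{zero}(i), and takes finitely many values. So for small $\varepsilon$ the function $f_\nu+\varepsilon h$ is negative at those nodes, and equals $\varepsilon h$ at the others. It is linear on each cell, and (i) follows.

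For (ii), let $\kappa=\sum_{x\in E}[x]$. The function $f_\kappa$ is concave on the convex cone $\wh{Z(\nu)}$. Choose a cell of $Z(\nu)$ of top dimension containing $y$, and let $l$ be the linear function agreeing with $f_\kappa$ on it. Then $f_\kappa-l\le0$ on $Z(\nu)$, with equality at $y$. Write $l=\sum t_i\ip{e_i}\cdot$ and apply (i) to $h=f_\kappa-l$.

In (iii) the admissible $s$ form a closed bounded interval. If $f_\eta\le0$ on $Z(\nu+s\eta)$, then (i) allows $s$ to be increased.
\end{proof}

\begin{lem}\label{cells}
For any frame $e$, the skeleton $Y=Y(\Sigma)$ is a union of cells of $\Lambda_e$. These cells are exactly the non-empty sets $\sigma\cap\Sigma$ contained in $Y$, where $\sigma$ is a simplex of $\Delta$.
\end{lem}

\begin{proof}
By Lemma \ref{pert}(ii), in the definition of $Y$ we may use only configurations whose support contains $e$. The first statement now follows from Lemma \ref{zero}(i). If $\sigma\cap\Lambda_e\subseteq Y$ then $\sigma\cap\Lambda_e=\sigma\cap\Sigma$. Conversely, suppose $\emptyset\ne\sigma\cap\Sigma\subseteq Y$. Replacing $\sigma$ by a face, we may assume that $\Sigma$ meets the relative interior of $\sigma$. Then $Y$ meets the relative interior of the cell $\sigma\cap\Lambda_e$, and so contains it.
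\end{proof}

The triangulation of $Y$ is therefore independent of $e$. A \emph{simplex of $Y$} always means a simplex of this triangulation, and we give $Y$ the weak topology. An automorphism stabilising $\Sigma$ acts simplicially on $Y$. If it stabilises a simplex of $Y$ then it fixes that simplex pointwise, since its nodes are barycentres of cells of different dimensions.

\section{Strategy for the proof of Theorem \ref{main}}

Suppose that $\Gamma$ has no fixed point in $\Sigma$. The barycentre of an invariant configuration is fixed by $\Gamma$, so it is zero and the configuration is semistable. After splitting off a sphere, we obtain a framed stable configuration. In Section \ref{secskel} we prove that the skeleton is then homotopy equivalent to $\Sigma$, and hence contractible. In Section \ref{secfree} we use a point with no opposite to show that every finite set of top-dimensional simplices of the skeleton has a free face. These simplices can then be collapsed one orbit at a time. Section \ref{secmain} completes the proof by applying Theorem \ref{cd} to what remains.

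\section{Proof of Theorem \ref{skel}: the homotopy type of the skeleton}\label{secskel}

\begin{mthm}\label{skel}
Suppose a closed convex subset $\Sigma$ of a spherical building carries a framed stable configuration. Then the inclusion $Y(\Sigma)\to\Sigma$ is a homotopy equivalence.
\end{mthm}

\begin{proof}
Write $Y=Y(\Sigma)$. Let $\omega$ be a stable configuration whose support contains a frame $e$. By Lemma \ref{zero}(i) the function $N=-f_\omega$ is positive on $\Lambda_e$. For an unstable configuration $\mu$ put
\[
t(\mu)=\max_v\frac{f_\mu(v)}{N(v)}>0,\qquad D(\mu)=Z\bigl(\mu+t(\mu)\omega\bigr),
\]
where $v$ runs over the nodes of $\Lambda_e$. The configuration $\mu+t(\mu)\omega$ is framed and semistable. So $D(\mu)$ is a non-empty, finite, convex subcomplex of $Y$, whose nodes are those attaining the maximum. It contains no opposite points, as $f_\mu>0$ on it.

Every simplex of $Y$ lies in some $D(\mu)$. Indeed, applying Lemma \ref{pert}(ii) to a point of its relative interior, we find that it lies in $Z(\nu)$ for a semistable $\nu$ with $\supp\nu\supseteq\supp\omega$. For small $t>0$ we can write $\nu=\mu+t\omega$ with $\mu$ a configuration. Then $\mu$ is unstable, $t(\mu)=t$ and $D(\mu)=Z(\nu)$.

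We first claim that \emph{for every non-empty convex set $\mathcal C$ of unstable configurations, the complex $Y_{\mathcal C}=\bigcup_{\mu\in\mathcal C}D(\mu)$ is contractible.} A finite subcomplex of $Y_{\mathcal C}$ lies in $Y_S$, where $S$ is the convex hull of finitely many elements of $\mathcal C$. So it suffices to treat such a polytope $S$. Only finitely many linear functions $\mu\mapsto f_\mu(v)/N(v)$ occur on $S$. Hence there are finitely many distinct sets $D(\mu)$ with $\mu\in S$, say $D_1,\dots,D_k$, and each set
\[
S_v=\{\mu\in S:v\in D(\mu)\}
\]
is a convex polytope. Consider the relation $v\in D_i$ between the nodes of $Y_S$ and the indices $i$. One of its two complexes is the nerve of the cover of $S$ by the $S_v$. The other is the nerve of the cover of $Y_S$ by the $D_i$. A non-empty intersection of sets $D_i$ is convex with no opposite points, and so is contractible. Theorem \ref{top}(ii) and (iii) now give $Y_S\simeq S$, proving the claim.

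Let $\Omega$ be the set of nodes of $Y$. For a finite non-empty set $P\subseteq\Omega$, let $\mathcal C(P)$ be the convex set of configurations $\mu$ with $f_\mu>0$ on $P$. Let $\mathcal N$ be the simplicial complex of those $P$ for which $\mathcal C(P)\ne\emptyset$. Since each simplex of $Y$ lies in some $D(\mu)$, there is an inclusion $i\colon Y\to\mathcal N$.

Next we show that $i$ is a homotopy equivalence. A simplex of the barycentric subdivision of $\mathcal N$ is a chain $P_0\subset\dots\subset P_k$. Assign to it the contractible complex $Y_{\mathcal C(P_0)}$. Passing to a face can only enlarge $P_0$, so this assignment preserves inclusions. By Theorem \ref{top}(i) it carries a map $r\colon\mathcal N\to Y$. If $P_k$ is a simplex of $Y$, then it lies in some $D(\mu)$, and this $\mu$ belongs to $\mathcal C(P_0)$. So the same assignment carries the identity of $Y$, and $ri$ is homotopic to the identity.

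Now assign to the chain the closed star of $P_0$ in $\mathcal N$, which consists of the simplices $Q$ with $Q\cup P_0\in\mathcal N$. This is contractible, and the assignment again preserves inclusions. The star contains $P_k$. It also contains $D(\mu)$ for each $\mu\in\mathcal C(P_0)$, since $f_\mu>0$ on $P_0\cup D(\mu)$. So it carries both $ir$ and the identity of $\mathcal N$, which are therefore homotopic.

Finally we compare $\mathcal N$ with $\Sigma$. For $v\in\Omega$ let $H_v=\{x\in\Sigma:\ip xv>0\}$. These open sets cover $\Sigma$, because $x\in H_v$ for every node $v$ of $D([x])$. If $x\in\bigcap_{v\in P}H_v$ then $[x]\in\mathcal C(P)$. Conversely, if $\mu\in\mathcal C(P)$ then $b(\mu)/|b(\mu)|$ lies in this intersection, by Lemma \ref{bar}(ii). So the nerve of the cover is $\mathcal N$. Each non-empty intersection is convex with no opposite points. Hence a partition of unity gives a homotopy equivalence $p\colon\Sigma\to\mathcal N$.

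Let $y\in Y$. Simplices of $\Delta$ have diameter at most $\pi/2$, so $\ip yv>0$ for each node $v$ of the smallest simplex of $Y$ containing $y$. Thus $i(y)$ and $p(y)$ are both supported on $\{v\in\Omega:\ip yv>0\}$, and lie in a common simplex of $\mathcal N$. The linear homotopy shows that $p|_Y$ is homotopic to $i$. As $p$ and $i$ are homotopy equivalences, so is the inclusion $Y\to\Sigma$.
\end{proof}

\section{Proof of Theorem \ref{free}: free faces of the skeleton}\label{secfree}

\begin{mthm}\label{free}
Let $\Sigma$ be a closed convex set which is not cr, and suppose $Y(\Sigma)$ has dimension $m\ge1$. Let $\mathcal A$ be a finite non-empty set of $m$-simplices of $Y(\Sigma)$. Then some $(m-1)$-simplex is a face of exactly one member of $\mathcal A$.
\end{mthm}

We fix a frame $e$ and first find a place at which $\mathcal A$ lies on one side of an unstable configuration.

\begin{lem}\label{side}
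There are a face $\tau$ of a member of $\mathcal A$, possibly empty, and an unstable configuration $\eta$ with the following properties. The function $f_\eta$ vanishes on $\tau$. If $\sigma\in\mathcal A$ contains $\tau$, then $f_\eta$ is positive at every node of $\sigma$ outside $\tau$.
\end{lem}

\begin{proof}
Given $\sigma\in\mathcal A$, a face $\tau$ of $\sigma$ and a node $v$ of $\sigma$ outside $\tau$, let $v_\tau$ be the component of $\rho v$ orthogonal to $\rho\tau$. These are finitely many non-zero vectors of $F$. So we may choose $x=\sum t_ie_i\in\Sigma$, with all $t_i>0$, orthogonal to none of them. By Lemma \ref{frame}, $x$ has no opposite in $\Sigma$.

Let $y$ minimise $\ip x\cdot$ on the union of the members of $\mathcal A$. If $\ip xy>0$, take $\tau=\emptyset$ and $\eta=[x]$. Otherwise put $\lambda=-\ip xy\ge0$ and $\eta=[x]+\lambda[y]$, and let $\tau$ be the smallest simplex of $Y(\Sigma)$ containing $y$. The point $w=x+\lambda y$ of $\wh\Sigma$ is non-zero and $f_\eta(w)=|w|^2$, so $\eta$ is unstable.

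Let $\sigma\in\mathcal A$ contain $\tau$. The function $z\mapsto\ip xz+\lambda|z|$ is non-negative on $\wh\sigma$ and vanishes at $y$. Its derivative at $y$ in the direction $z\in\wh\sigma$ is
\[
f_\eta(z)=\ip{x+\lambda\rho y}{\rho z}.
\]
So $f_\eta\ge0$ on $\sigma$. As $f_\eta(y)=0$, it vanishes on $\tau$. For a node $v$ of $\sigma$ outside $\tau$ it follows that $f_\eta(v)=\ip{x+\lambda\rho y}{v_\tau}=\ip x{v_\tau}\ne0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Suppose that every $(m-1)$-face of a member of $\mathcal A$ is a face of a second member. Take $\tau$ and $\eta$ as in Lemma \ref{side}, and let $\mathcal B=\{\sigma\in\mathcal A:\tau\subseteq\sigma\}$.

By Lemma \ref{pert}(ii) we can choose semistable configurations $\nu_\sigma$ for $\sigma\in\mathcal B$, all with the same support $E\supseteq e\cup\supp\eta$, such that $Z_\sigma=Z(\nu_\sigma)$ contains $\sigma$. We claim that
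\begin{equation}\label{rigid}
\text{if $\nu$ is semistable with support $E$ and $\sigma\subseteq Z(\nu)$, then $Z(\nu)=Z_\sigma$.}
\end{equation}
Both sets lie in $Y(\Sigma)$ and contain $\sigma$, so both have dimension $m$. By Lemma \ref{zero}(iii), $f_\nu$ is linear on $\wh Z_\sigma$. It vanishes on $\sigma$, and therefore on $Z_\sigma$. The reverse inclusion follows by symmetry.

Next, $\tau$ is a proper face of every $\sigma\in\mathcal B$. For if $\tau=\sigma$, then $f_\eta$ vanishes on $\sigma$, and by linearity on $Z_\sigma$. By \eqref{rigid}, $Z_\sigma$ is the zero set of every semistable configuration $\nu_\sigma+s\eta$. This contradicts Lemma \ref{pert}(iii).

Let $\Theta\subseteq\mathbb R^{\mathcal B}$ be the simplex of probability vectors, with its Euclidean norm. For $\theta\in\Theta$ put $\nu(\theta)=\sum_\sigma\theta(\sigma)\nu_\sigma$. For $\sigma\in\mathcal B$, let $C_\sigma$ be the set of $\theta\in\Theta$ such that, for some $s\ge0$, the configuration $\nu(\theta)+s\eta$ is semistable with zero set containing $\sigma$. This set is non-empty and convex. It is also compact, because the instability of $\eta$ bounds $s$. Let $\theta_\sigma$ be the point of least norm in $C_\sigma$, let $s_\sigma$ be a corresponding value of $s$, and put
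\[
g_\sigma=f_{\nu(\theta_\sigma)}+s_\sigma f_\eta.
\]
Then $g_\sigma\le0$, and its zero set in $\Sigma$ is $Z_\sigma$ by \eqref{rigid}.

Now fix $\sigma\in\mathcal B$ with $|\theta_\sigma|$ as large as possible. Call $\sigma'\in\mathcal B$ \emph{external} if $\sigma'\not\subseteq Z_\sigma$. For external $\sigma'$, the function $g_{\sigma'}$ is linear and non-positive on $\wh Z_\sigma$. It is not identically zero there, since otherwise $Z_{\sigma'}=Z_\sigma$ by \eqref{rigid}. Moreover $\theta_{\sigma'}\ne\theta_\sigma$. Indeed, equality would give $g_{\sigma'}-g_\sigma=(s_{\sigma'}-s_\sigma)f_\eta$. Evaluating at a node of $\sigma$ outside $\tau$, and then at a node of $\sigma'$ outside $\tau$, we would get $s_{\sigma'}=s_\sigma$ and so $g_{\sigma'}=g_\sigma$, which is false. Since $|\theta_{\sigma'}|\le|\theta_\sigma|$, we conclude that
\begin{equation}\label{descent}
\theta_{\sigma'}\cdot\theta_\sigma<|\theta_\sigma|^2\quad\text{for every external }\sigma'.
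\end{equation}

We now work in the linear span of the convex cone $\wh Z_\sigma$. Let $T=\wh Z_\sigma+\mathrm{span}(\tau)$ be its tangent cone along $\tau$. The $m$-simplices of $Z_\sigma$ containing $\tau$ give a subdivision of $T$. Let $\sigma_1\in\mathcal B$ be one of them, and let $\kappa$ be an $(m-1)$-face of $\sigma_1$ containing $\tau$. By assumption $\kappa$ is a face of a second simplex $\sigma_2\in\mathcal B$. If $\sigma_2$ is external, then $\kappa$ lies in the supporting hyperplane $g_{\sigma_2}=0$ of $T$. If it is not external, then $\sigma_1$ and $\sigma_2$ lie on the two sides of $\kappa$ in $Z_\sigma$, so $\kappa$ does not lie in the boundary of $T$.

This has two consequences. First, moving from $\sigma$ across interior faces, we see that every $m$-simplex of $Z_\sigma$ containing $\tau$ belongs to $\mathcal B$. By Lemma \ref{side}, the linear function $f_\eta$ is therefore non-negative on $T$ and not identically zero. Second, every facet of $T$ is cut out by $g_{\sigma'}$ for some external $\sigma'$. By Farkas' Lemma, $f_\eta$ is a non-negative combination of the functions $-g_{\sigma'}$. After scaling, we obtain
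\[
af_\eta+\sum_{\sigma'\text{ external}}a_{\sigma'}g_{\sigma'}=0\quad\text{on }Z_\sigma,
\]
where $a>0$, $a_{\sigma'}\ge0$ and $\sum a_{\sigma'}=1$.

Put $\theta'=\sum a_{\sigma'}\theta_{\sigma'}$ and $s'=a+\sum a_{\sigma'}s_{\sigma'}$. The function attached to $\nu(\theta')+s'\eta$ vanishes on $Z_\sigma$. By Lemma \ref{pert}(i), for small $\varepsilon>0$ the configuration
\[
\nu(\theta_\sigma)+s_\sigma\eta+\varepsilon\bigl(\nu(\theta')+s'\eta\bigr)
\]
is semistable with zero set $Z_\sigma$. Hence $(\theta_\sigma+\varepsilon\theta')/(1+\varepsilon)\in C_\sigma$. By \eqref{descent}, this point has smaller norm than $\theta_\sigma$ when $\varepsilon$ is small. This contradicts the choice of $\theta_\sigma$.
\end{proof}

\section{Proof of Theorem \ref{main}: fixed points}\label{secmain}

Let $\Sigma$ and $\Gamma$ be as in Theorem \ref{main}, and suppose that $\Gamma$ fixes no point of $\Sigma$.

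\begin{lem}\label{reduce}
There is a compact convex $\Gamma$-invariant subset $\Sigma_0\subseteq\Sigma$ which is not cr and which carries a framed stable configuration. If $\Sigma$ has no pair of opposite points, we may take $\Sigma_0=\Sigma$.
\end{lem}

\begin{proof}
We use induction on $d(\Sigma)$. The points of a $\Gamma$-orbit in $\Sigma$ have finitely many types, and so finitely many mutual distances. As $\Sigma$ is compact, the orbit is finite. Thus framed $\Gamma$-invariant configurations exist. Every invariant configuration is semistable, since its barycentre is a fixed point of $\wh\Sigma$.

Choose a framed invariant $\omega$ for which $Z=Z(\omega)$ has as few cells as possible. If $Z$ is empty, then $\omega$ is stable and we are done. So suppose not. The sum of the nodes of $Z$, taken in the convex cone $\wh Z$, is fixed by $\Gamma$ and hence is zero. It lies in the relative interior of that cone. So $\wh Z$ is a non-zero vector space, and in particular $\Sigma$ contains opposite points. We write $-z$ for the negative of $z$ in $\wh Z$.

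Let $x\in\Sigma$. The configuration $\omega+\sum_{x'\in\Gamma x}[x']$ is a sum of two semistable configurations, so its zero set lies in $Z$. By minimality it equals $Z$. Hence $\ip x\cdot$ is linear on $\wh Z$, by Lemma \ref{zero}(iii). For $z\in\wh Z$, the superadditive functions $\ip z\cdot$ and $\ip{-z}\cdot$ therefore have sum zero on $\wh\Sigma$, and so both are additive there. It follows that
\[
\Sigma'=\{x\in\Sigma:\ip xz=0\text{ for all }z\in Z\}
\]
is compact, convex and $\Gamma$-invariant.

We show that $\Sigma'$ is not cr. Take $x\in\Sigma$ with no opposite in $\Sigma$, and let $p\in\wh Z$ satisfy $\ip p\cdot=\ip x\cdot$ on $\wh Z$. Then $u=x+(-p)$ lies in $\wh{\Sigma'}$, and $|u|^2=1-|p|^2$. Suppose $u+u'=0$ for some $u'\in\wh{\Sigma'}$; this includes the case $u=0$. Put $w=u'+(-p)$. Then $w\in\Sigma$ and $\ip wp=-|p|^2$, so $|w+p|=|u'|$. Also $\ip{u'}{w+p}\ge|u'|^2$ by Lemma \ref{bar}(i), and hence $w+p=u'$. Using Lemma \ref{bar}(i) again,
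\[
-|u|^2=\ip{x+(-p)}{w+p}\ge\ip xw+\ip xp+\ip{-p}w-|p|^2=\ip xw+|p|^2.
\]
So $\ip xw\le-1$ and $w$ is opposite to $x$, a contradiction. Thus $u\ne0$, and $u/|u|$ has no opposite in $\Sigma'$.

Finally, $d(\Sigma')<d(\Sigma)$. Otherwise a frame of $\Sigma'$ would be a frame of $\Sigma$. For $z\in Z$, the unit vector $\rho z$ would then lie in $F$, by Lemma \ref{frame}, and also be orthogonal to $F$. The inductive hypothesis now applies to $\Sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Sigma_0$ as in Lemma \ref{reduce}, and let $Y=Y(\Sigma_0)$. It is a $\Gamma$-invariant union of sections. Its nodes have finitely many types and lie in a compact set, so $Y$ is finite. Since $\Sigma_0$ is not cr it is contractible, and so is $Y$ by Theorem \ref{skel}. Let $m=\dim Y$. As $\Gamma$ has no fixed point, $m\ge1$.

Let $Y'$ be a $\Gamma$-invariant subcomplex of $Y$ of dimension $m$. By Theorem \ref{free}, some $(m-1)$-simplex $\kappa$ is a face of exactly one $m$-simplex $\sigma$ of $Y'$. An element of $\Gamma$ stabilising $\kappa$ therefore stabilises $\sigma$, and an element stabilising $\sigma$ fixes $\kappa$. So two distinct translates of the pair $(\kappa,\sigma)$ have no member in common. Removing all these pairs is a sequence of elementary collapses, and leaves an invariant subcomplex.

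Starting from $Y$ and repeating this, we reach a finite contractible $\Gamma$-invariant complex of dimension at most $m-1$. The group $\Gamma$ acts on it through a finite group, without a fixed point. Theorem \ref{cd} gives $m-1\ge3$, so (2) holds.
\end{proof}

\section{Corollaries}

The stabiliser in $G$ of a point of $\Delta(G)$ is a proper parabolic subgroup. So case (1) of Theorem \ref{main} cannot occur for a $G$-irreducible subgroup, and Corollary \ref{irr} follows.

For Corollaries \ref{solid} and \ref{vert}, let $\Sigma$ be compact and convex, with non-empty interior and no pair of opposite points. Suppose its stabiliser $\Gamma$ fixes no point of $\Sigma$. In Section \ref{secmain} we may take $\Sigma_0=\Sigma$, so $Y(\Sigma)$ is finite and has dimension at least $4$. Since $\Sigma$ contains an open subset of a chamber, $d(\Sigma)$ is the rank of $\Delta$ and $\Lambda_e=\Delta$ for every frame $e$. By Lemma \ref{cells}, the cells of $Y(\Sigma)$ are simplices of $\Delta$. Hence $\Sigma$ contains a $4$-simplex of $\Delta$, proving Corollary \ref{solid}.

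Now take the closed convex hull of the finitely many vertices of $\Delta$ lying in $Y(\Sigma)$. It is a non-empty $\Gamma$-invariant subset of $\Sigma$, so it contains neither a pair of opposite points nor a point fixed by $\Gamma$. It is therefore not cr and has no centre, proving Corollary \ref{vert}.

\begin{thebibliography}{99}

\bibitem{bl} A.~Balser and A.~Lytchak, \emph{Centers of convex subsets of buildings}, Ann. Global Anal. Geom. \textbf{28} (2005), 201--209.

\bibitem{bmr} M.~Bate, B.~Martin and G.~R\"ohrle, \emph{The strong Centre Conjecture: an invariant theory approach}, J. Algebra \textbf{372} (2012), 505--530.

\bibitem{bjo} A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{bh} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{cor} C.~Cornut, \emph{On Harder--Narasimhan filtrations and their compatibility with tensor products}, arXiv:1703.08047.

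\bibitem{fr} E.~E.~Floyd and R.~W.~Richardson, \emph{An action of a finite group on an $n$-cell without stationary points}, Bull. Amer. Math. Soc. \textbf{65} (1959), 73--76.

\bibitem{hat} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{jn} R.~A.~Jeffs and I.~Novik, \emph{Convex union representability and convex codes}, Int. Math. Res. Not. (2021), 7132--7158.

\bibitem{klm} M.~Kapovich, B.~Leeb and J.~Millson, \emph{Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity}, J. Differential Geom. \textbf{81} (2009), 297--354.

\bibitem{kem} G.~R.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem{kl} B.~Kleiner and B.~Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES \textbf{86} (1997), 115--197.

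\bibitem{lrc} B.~Leeb and C.~Ramos-Cuevas, \emph{The Center Conjecture for spherical buildings of types $F_4$ and $E_6$}, Geom. Funct. Anal. \textbf{21} (2011), 525--559.

\bibitem{mt} B.~M\"uhlherr and J.~Tits, \emph{The center conjecture for non-exceptional buildings}, J. Algebra \textbf{300} (2006), 687--706.

\bibitem{psc} K.~I.~Piterman and I.~Sadofschi Costa, \emph{Group actions on contractible $2$-complexes II}, arXiv:2102.11459.

\bibitem{rc} C.~Ramos-Cuevas, \emph{The Center Conjecture for thick spherical buildings}, Geom. Dedicata \textbf{166} (2013), 349--407.

\bibitem{sc} I.~Sadofschi Costa, \emph{Group actions on contractible $2$-complexes I}, arXiv:2102.11458.

\bibitem{ser} J.-P.~Serre, \emph{Compl\`ete r\'eductibilit\'e}, S\'eminaire Bourbaki, Exp. 932, Ast\'erisque \textbf{299} (2005), 195--217.

\bibitem{tho} A.~R.~Thomas, \emph{Irreducible $A_1$ subgroups of exceptional algebraic groups}, J. Algebra \textbf{447} (2016), 240--296.

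\end{thebibliography}

\end{document}
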